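\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newtheorem{assume}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\TH}{\widehat{\mathrm{H}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
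\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Hecke's problem for modular curves]{Hecke's problem for modular curves: the integral representations and the remaining characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hecke's problem asks for the structure of the modular forms of level $N$ as a module for $\SL(2,\ZZ/N)$. For prime level $\ell$, the modular version of this problem has been open in characteristic $2$ and in characteristic $\ell$. We settle both cases, for all $\ell\ge5$ and all weights $w\ge2$. We also determine the underlying integral representations: for every prime $p$, we find the $\ZZ_p\GL(2,\FF_\ell)$-lattices of modular forms and of cusp forms up to isomorphism. For arbitrary $N$ and $p\nmid N$, we show that the lattice of modular forms is, up to projective summands, induced from a lattice of rank at most $3$ for the automorphism group of a supersingular elliptic curve. If $p\ge5$ divides $N$ exactly once, the multiplicities of the non-projective indecomposable lattices are given by modular forms modulo $p$ of level $N/p$, including forms of weight one. If a higher power of $p$ divides $N$, we express the reduction in terms of an Igusa curve and of local modules at the supersingular points.
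\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Let $N\ge3$ be an integer, let $\zeta_N$ be a primitive $N^{\mathrm{th}}$ root of unity, and let $G=\SL(2,\ZZ/N)$. For integers $w\ge2$ and $c\ge0$, we denote by $\mathbf M_{w,c}(N)$ the lattice of modular forms of weight $w$ for $\Gamma(N)$ whose expansions at all cusps lie in $q^{c/N}\ZZ[\zeta_N][[q^{1/N}]]$. Thus $c=0$ gives all modular forms, $c=1$ gives the cusp forms, and $(w,c)=(2m,m)$ gives the holomorphic $m$-differentials of the modular curve $X(N)$. The group $G$ acts $\ZZ[\zeta_N]$-linearly on $\mathbf M_{w,c}(N)$. This extends to a semilinear action of $\GL(2,\ZZ/N)$, in which $g$ sends $\zeta_N$ to $\zeta_N^{\det g}$. The question of how this representation decomposes goes back to Hecke \cite{Hecke}. Over $\mathbb C$ it is answered by the formula of Chevalley and Weil \cite{CW}, and we regard the ordinary character as known. However, if a prime $p$ divides $\#G$, the character alone determines neither the $p$-adic lattice nor its reduction.

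If $p\ge5$ and $p\nmid N$, then $X(N)$ is a tame cover of the $j$-line in characteristic $p$, and the results of Kani \cite{Kani} and Nakajima \cite{Nakajima} apply; see \cite{LPW} for a recent arithmetic application of such results. For work on wildly ramified covers of smooth curves, see for example \cite{Kock,BC,BB,Garnek,KoM}.

Two articles are closest to ours. Bleher, Chinburg and Kontogeorgis \cite{BCK} treated holomorphic differentials for groups with cyclic Sylow $p$-subgroups, and Bleher and Wood \cite{BW} treated poly-differentials and Riemann-Roch spaces for these groups. For prime level $\ell\ge7$, they decomposed the reduction of $\mathbf M_{2m,m}(\ell)$ in characteristic $3$, for $m=1$ and $m>1$ respectively. The case $p=2$, in which the Sylow subgroups of $\mathrm{PSL}(2,\FF_\ell)$ are dihedral, is stated as open in \cite[\S1]{BW}. The case $p=\ell$, in which the reduction of $X(\ell)$ is singular, is excluded in both articles.

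We settle these two cases. Moreover, we determine the $p$-adic lattices themselves, and we allow odd weights and composite levels.

\begin{assume}
\label{ass:main}
Let $p$ be a prime, let $k$ be an algebraic closure of $\FF_p$, and let $W$ be its ring of Witt vectors. Write $N=p^nN'$ with $p\nmid N'$. Let $\oo=W[\zeta_{p^n}]$, and fix an embedding $\ZZ[\zeta_N]\to\oo$. For an $\oo$-algebra $R$, put $M_{w,c}(N,R)=R\otimes_{\ZZ[\zeta_N]}\mathbf M_{w,c}(N)$. We call $(w,c)$ \emph{non-special} if $(w-2)N>12(c-1)$. We assume throughout that $(w,c)$ is non-special or equal to $(2,1)$.
\end{assume}

This includes all modular forms and cusp forms of weight at least $2$, and all holomorphic poly-differentials when $N\ge7$. We write $\Sigma$ for the set of supersingular points of $X(N)$ over $k$. The \emph{non-projective part} of a module or lattice is the sum of the non-projective terms in a decomposition into indecomposables. We write $\Syz L$ for the kernel of a projective cover of $L$. A projective module is determined by its Brauer character, so a lattice is determined by its character and its non-projective part.

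\begin{nota}
\label{not:good}
Suppose $p\nmid N$.
\begin{enumerate}
\item[(a)] Let $z=-\mathrm I\in G$. For a subgroup $H$ containing $z$, put $\overline H=H/\langle z\rangle$ and $\Lambda(H)=WH/(z-(-1)^w)$. When $p\nmid N$, projectivity refers to the ring $\Lambda(H)$ and its reductions. For odd $p$ this is the usual notion. For $p=2$ we have $k\otimes\Lambda(H)=k\overline H$.
\item[(b)] Let $p\in\{2,3\}$. There is a unique supersingular elliptic curve $E$ over $k$. We identify $\Gamma=\mathrm{Aut}(E)$ with the stabilizer in $G$ of a point of $\Sigma$. Let $\lambda:\Gamma\to W^*$ be the Teichm\"uller lift of the character of $\Gamma$ on the fiber of the Hodge bundle at this point. Put $e=4$ if $p=2$, and $e=3$ if $p=3$. Then $\overline\Gamma$ is $A_4$, resp. $S_3$. Let $I_e$ be the lattice of vectors of sum zero in its permutation lattice on $e$ letters.
\item[(c)] For $p=2$, part (b) applied to level $3$ identifies $\Gamma$ with $\SL(2,\FF_3)$. Let $\rho$ be the rank two $W\Gamma$-lattice of modular forms of weight one and level $3$. For $p\in\{2,3\}$, define
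$$L_w=\begin{cases}
\lambda^w&\text{if $w\equiv0\bmod e$,}\\
\lambda^{w-1}\otimes\rho&\text{if $p=2$ and $w\equiv1\bmod4$,}\\
\lambda^{w-2}\otimes I_e&\text{if $w\equiv2\bmod e$,}\\
0&\text{otherwise.}
\end{cases}$$
\end{enumerate}
\end{nota}

Our first main result covers every level and every prime not dividing it. It is new for $p\le3$.

\begin{theorem}
\label{thm:good}
Suppose $p\nmid N$.
\begin{enumerate}
\item[(i)] Let $(w,c)$ be non-special. If $p\ge5$, then $M_{w,c}(N,W)$ is projective. If $p\le3$, then $M_{w,c}(N,W)$ and $\Ind_\Gamma^GL_w$ have isomorphic non-projective parts.
\item[(ii)] The non-projective part of $M_{2,1}(N,W)$ is $\Syz(\Div^0\Sigma)$, where $\Div^0\Sigma$ is the kernel of the degree map $W[\Sigma]\to W$.
\end{enumerate}
\end{theorem}

For prime level and $p=2$, this leads to the following answer to the question left open in \cite{BW}. The multiplicities of the projective summands are given in Remark \ref{rem:mult}, see also Lemma \ref{lem:weil}.

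\begin{theorem}
\label{thm:two}
Let $p=2$, and let $N=\ell\ge5$ be prime. Let $\epsilon=\pm1$ satisfy $\ell\equiv\epsilon\bmod4$, and write $\ell-\epsilon=2^{a+1}n'$ with $n'$ odd. Let $V$ be the Klein four subgroup of $\overline\Gamma$, and let $N_V$ be its normalizer in $\overline G$. Define $k\overline G$-modules as follows.
\begin{itemize}
\item For $w\not\equiv3\bmod4$, the module $\Ind_{\overline\Gamma}^{N_V}(k\otimes L_w)$ is indecomposable with vertex $V$. Let $T_w$ be its Green correspondent.
\item Let $K_V$ be the kernel of the surjection onto $k$ from the Scott module with vertex $V$.
\item There are $(n'-1)/2$ blocks of $k\overline G$ with non-trivial cyclic defect groups, each with a single simple module, of dimension $\ell+\epsilon$. Let $Y$ be the direct sum, over these blocks, of the uniserial modules of length $2^{a-1}$.
\end{itemize}
Then the non-projective part of $M_{w,c}(\ell,k)$ is
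$$\begin{array}{ll}
T_w\oplus Y&\text{if $w$ is even and $(w,c)\ne(2,1)$,}\\
T_w&\text{if $w\equiv1\bmod4$,}\\
0&\text{if $w\equiv3\bmod4$,}\\
Y&\text{if $(w,c)=(2,1)$ and $\ell\equiv\pm3\bmod8$,}\\
\Syz K_V\oplus Y&\text{if $(w,c)=(2,1)$ and $\ell\equiv\pm1\bmod8$.}
\end{array}$$
In the last case $\Syz K_V$ is indecomposable. The decomposition into indecomposables lifts to $M_{w,c}(\ell,W)$. In particular, each block contributes at most one non-projective indecomposable summand.
\end{theorem}

We now turn to primes that divide the level.

\begin{nota}
\label{not:bad}
Suppose $p\ge5$ and $N=pN'$, where $N'=1$ or $N'\ge3$.
\begin{enumerate}
\item[(a)] If $N'\ge3$, let $X'$ be the curve $X(N')$ over $k$, with Hodge bundle $\omega$ and cuspidal divisor $C$. For $v\in\ZZ$, put $h^\nu(v,c)=\dim_k\HH^\nu(X',\omega^v(-cC))$ and $s(v)=\#\Sigma$.
\item[(b)] If $N'=1$, let $d(v)$ be the dimension of the space of classical modular forms of weight $v$ for $\SL(2,\ZZ)$. Put $h^0(v,c)=d(v-12c)$ and $h^1(v,c)=d(12c-10-v)$. Let $s(v)$ be the number of supersingular elliptic curves $E$ over $k$ for which $\#\mathrm{Aut}(E)$ divides $v$.
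\item[(c)] In both cases, put $\chi(v)=h^0(v,0)-h^1(v,0)$.
\item[(d)] Let $\mathbf G=\GL(2,\FF_p)$, and let $\mathbf B$ be its upper triangular subgroup. Let $\alpha$ and $\delta$ be the characters of $\mathbf B$ given by the first and second diagonal entry, or by their Teichm\"uller lifts. For $0\le i,j\le p-2$, define $W\mathbf G$-lattices by $\Pi_{i,j}=\Ind_{\mathbf B}^{\mathbf G}(\alpha^i\delta^j)$ if $i\ne j$, and $\Pi_{i,i}=\det^i$.
\item[(e)] Let $\Sym^r$ be the $r^{\mathrm{th}}$ symmetric power of the natural $k\SL(2,\FF_p)$-module. Let $I(j)$ be the $k\SL(2,\FF_p)$-module induced from the character $\delta^j$ of the upper triangular subgroup.
\end{enumerate}
\end{nota}

The module $I(j)$ is indecomposable unless $p-1$ divides $j$, in which case it is $k\oplus\Sym^{p-1}$. The lattices $\Syz\Pi_{i,j}$ have rank $p-1$. Our second main result is the following.

\begin{theorem}
\label{thm:bad}
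Assume Notation $\ref{not:bad}$.
\begin{enumerate}
\item[(i)] If $(w,c)$ is non-special, there is an isomorphism of $k\SL(2,\FF_p)$-modules
$$M_{w,c}(N,k)\;\cong\;\bigoplus_{j=p}^{2p-2}h^0(pw-j,c)\,I(j)\;\oplus\;\bigoplus_{r=0}^{p-1}s(w+r)\,\Sym^r.$$
For $(w,c)=(2,1)$, the same holds with one copy of $\Sym^{p-1}$ removed.
\item[(ii)] Let $c\in\{0,1\}$. The non-projective part of the $W\mathbf G$-lattice $M_{w,c}(N,\oo)$ is
$$\bigoplus_{0\le i,j\le p-2}\bigl(a_{i,j}\,\Pi_{i,j}\;\oplus\;b_{i,j}\,\Syz\Pi_{i,j}\bigr),$$
where $a_{i,j}=h^0(w+i-j,c)$ and
$$b_{i,j}=h^1(w+i-j,c)-\epsilon_{i,j}+\begin{cases}\chi(pw-p-j)-\chi(w-1-j)&\text{if $i=p-2$,}\\0&\text{otherwise.}\end{cases}$$
Here $\epsilon_{i,j}=1$ if $(w,c)=(2,1)$ and $i=j$, and $\epsilon_{i,j}=0$ otherwise.
\end{enumerate}
\end{theorem}

Let $\ell\ge5$ be prime. The $W\GL(2,\FF_\ell)$-lattice $W\otimes_\ZZ\mathbf M_{w,c}(\ell)$ is induced from $M_{w,c}(\ell,W)$ if $p\ne\ell$, and it equals $M_{w,c}(\ell,\oo)$ if $p=\ell$. It determines $\ZZ_p\otimes_\ZZ\mathbf M_{w,c}(\ell)$ by the Noether-Deuring theorem for lattices \cite[\S30]{CR}. Hence we obtain the following consequence.

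\begin{corollary}
\label{cor:genus}
Let $\ell\ge5$ be prime, and let $w\ge2$. Theorems $\ref{thm:good}$ and $\ref{thm:bad}$ determine the genus of the $\ZZ\GL(2,\FF_\ell)$-lattices of modular forms and of cusp forms of weight $w$ and level $\ell$, that is, their completions at all primes.
\end{corollary}

For composite level, the integral structure involves a number that the Riemann-Roch theorem does not compute in general. Taking $(i,j)=(0,1)$ in Theorem \ref{thm:bad}(ii) gives the following.

\begin{corollary}
\label{cor:one}
Let $p\ge5$ and $N'\ge3$. The multiplicity of $\Pi_{0,1}$ in the lattice $M_{2,1}(pN',\oo)$ of weight two cusp forms equals the dimension of the space of Katz cusp forms of weight one for $\Gamma(N')$ over $k$.
\end{corollary}

Our last result allows any power of any prime in the level. Suppose $n\ge1$ and $N'\ge3$. The special fiber $\overline X$ of $X(N)$ is a union of Igusa curves. Let $Z$ be one of them, let $B$ be its stabilizer in $G$, and let $B^*$ be the image of $B$ in $\mathrm{Aut}(Z)$. Let $\overline\cF=\omega^w(-cC)|_{\overline X}$, and let $\cN$ be the subsheaf of sections supported on $Z$. For $m\ge0$, let $\cF_m\subset\overline\cF$ be the direct sum of the $[G:B]$ translates of $\cN(-m\Sigma)$.

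\begin{theorem}
\label{thm:all}
Suppose $n\ge1$, $N'\ge3$, and $(w,c)$ is non-special. Let $m\ge\sum_{i\ge1}(\#B^*_{\xi,i}-1)$ for all $\xi\in\Sigma$, where the $B^*_{\xi,i}$ are the lower ramification groups on $Z$. Then there is an isomorphism of $kG$-modules
$$M_{w,c}(N,k)\oplus\HH^0(\cF_0/\cF_m)\;\cong\;\Ind_B^G\HH^0(Z,\cN)\oplus\HH^0(\overline\cF/\cF_m).$$
\end{theorem}

The two quotient sheaves are supported on $\Sigma$. Their sections are sums, over the supersingular curves $E$, of modules induced from $\SL(2,\ZZ/p^n)\times\mathrm{Aut}(E)$. The inducing modules are finite length subquotients of Drinfeld's deformation ring, twisted by $\omega^w$, and they do not depend on $N'$ or $c$. For odd $p$, the structure of $\HH^0(Z,\cN)$ over the cyclic group $(\ZZ/p^n)^*$ is a case of \cite[Thm. 1.6]{BW}. For $p\ge5$, the condition $N'\ge3$ can be removed by taking invariants in level $3N$, as in \S\ref{ss:reduce}. We do not decompose the local modules when $n\ge2$. We also do not treat weight one, or the isomorphism class within the genus in Corollary \ref{cor:genus}.

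The proofs in \cite{BCK,BW} restrict to $p$-hypo-elementary subgroups and use the classification of their indecomposable modules. We proceed differently, in two respects.
\begin{enumerate}
\item[(A)] For $p\nmid N$, we show that the non-projective part depends only on the deformation spaces of the supersingular curves, so that it can be read off in level $2$ or $3$. The idea of splitting off local contributions to the cohomology of a wild cover is due to Garnek \cite{Garnek}, for $p$-groups. The use of the levels $2$ and $3$ is familiar from topological modular forms, see \cite{Stojanoska}.
\item[(B)] For $p\mid N$, we use the conductor of the singular curve $\overline X$ to find the reduction. To find the lattice, we compute the Tate cohomology of a unipotent subgroup on the Igusa curve that it fixes, as in Smith theory. We then use the description of sections on Igusa curves due to Serre and Gross \cite[\S5]{Gross}.
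\end{enumerate}

In \S\ref{s:curves}, we recall the geometry of $X(N)$. We prove Theorems \ref{thm:good}, \ref{thm:two} and \ref{thm:all} in \S\ref{s:good}, \S\ref{s:two} and \S\ref{s:all}, respectively. In \S\ref{s:bad}, we prove Theorem \ref{thm:bad} and give two examples.

\section{The modular curves $X(N)$ over $\oo$}
\label{s:curves}

In this section, we assume $N'\ge3$. Let $X$ be the compactified moduli scheme over $\oo$ of triples $(E,P,Q)$, where $(P,Q)$ is a Drinfeld basis of $E[N]$ with Weil pairing $\zeta_N$. Let $\overline X$ be its special fiber, $C$ its cuspidal divisor and $\omega$ its Hodge bundle, and put $\cF=\omega^w(-cC)$. The group $G$ acts on the right on $X$ by $(P,Q)\mapsto(P,Q)g$, and on the left on sections. The element $z$ acts trivially on $X$ and by $(-1)^w$ on $\cF$. We use the following facts from \cite[Chap. VII]{DR} and \cite[Chaps. 5, 10, 12, 13]{KM}.

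\begin{enumerate}
\item[(F1)] The scheme $X$ is regular, flat over $\oo$ with geometrically connected fibers, and finite over the projective $j$-line. We have $\HH^0(X,\cF)=M_{w,c}(N,\oo)$. On the generic fiber, $\deg\omega=\#\overline G/12$, and the Kodaira-Spencer map is an equivariant isomorphism from $\omega^2(-C)$ to the sheaf of differentials.
\item[(F2)] The cusps are disjoint sections, permuted transitively by $G$. The completion along a cusp is $\oo[[q^{1/N}]]$. Its stabilizer in $\overline G$ is cyclic of order $N$ and multiplies $q^{1/N}$ by the $N^{\mathrm{th}}$ roots of unity.
\item[(F3)] If $n=0$, then $X$ is smooth. The points over an elliptic curve $E/k$ form one $G$-orbit, with stabilizers $\mathrm{Aut}(E)$. The completed local ring at such a point is the universal deformation ring of $E$.
\item[(F4)] If $n\ge1$, then $\overline X$ is reduced. Its components are smooth, they are permuted by $G$ like the points of $\PP^1(\ZZ/p^n)$, and any two of them meet exactly in $\Sigma$ \cite[Thm. 13.7.6]{KM}.
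\end{enumerate}

For $n=0$ we put $Z=\overline X$ and $\cN=\cF_0=\overline\cF$. The following lemma is standard; compare \cite{Kling}.

\begin{lemma}
\label{lem:vanish}
The relative dualizing sheaf of $X$ over $\oo$ is equivariantly isomorphic to $\omega^2(-C)$, and
$$\cN\cong\Omega_Z\otimes\omega^{w-2}((1-c)C)|_Z.$$
If $(w,c)$ is non-special, then $\HH^1(Z,\cN)=0$ and $\HH^1(X,\cF)=0$. If $(w,c)=(2,1)$, then $\HH^1(X,\cF)\cong\oo$ with trivial $G$-action. In both cases, $M_{w,c}(N,R)=\HH^0(X_R,\cF)$ for every $\oo$-algebra $R$.
\end{lemma}

\begin{proof}
By (F1), the dualizing sheaf differs from $\omega^2(-C)$ by a $G$-invariant vertical divisor. Since $\overline X$ is reduced and $G$ is transitive on its components, this divisor is that of an element of the fraction field of $\oo$. This proves the first claim. Since $\cN=\cF(Z-\overline X)|_Z$, the second follows by adjunction.

The degree of $\omega^{w-2}((1-c)C)$ is $\#\overline G\,(\frac{w-2}{12}-\frac{c-1}N)$, and it is shared equally among the components of $\overline X$. In the non-special case it is positive, so $\HH^1(Z,\cN)=0$. Since $\overline\cF/\cF_0$ has finite support, it follows that $\HH^1(\overline X,\overline\cF)=0$, and hence $\HH^1(X,\cF)=0$. The statement for $(2,1)$ follows by duality, since $\overline X$ is reduced and connected. In both cases $\HH^1(X,\cF)$ is free, so $\HH^0$ commutes with base change.
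\end{proof}

\section{Proof of Theorem \ref{thm:good}}
\label{s:good}

In this section $p\nmid N$, and $R=W/p^r$ for an arbitrary $r\ge1$. Let $H$ be a finite group with a central element $z$ of order two, and define $\overline H$ and $\Lambda(H)$ as in Notation \ref{not:good}(a). The ring $R\otimes\Lambda(H)$ is a twisted group algebra of $\overline H$ over $R$. It is therefore quasi-Frobenius, so its projective and injective modules coincide, whether or not they are finitely generated. For modules over this ring, we write $M\sim M'$ if $M\oplus P\cong M'\oplus P'$ for some projective modules $P$ and $P'$.

\begin{lemma}
\label{lem:maranda}
Let $L$ and $L'$ be $\Lambda(H)$-lattices such that $R\otimes L\sim R\otimes L'$ for all $r$. Then $L$ and $L'$ have isomorphic non-projective parts.
\end{lemma}

\begin{proof}
Choose $r$ such that $p^r\nmid\#H$. Projective modules are direct sums of finitely generated indecomposable ones. By the Krull-Schmidt-Azumaya theorem, we may therefore take $P$ and $P'$ finitely generated. They then lift to projective lattices. By Maranda's theorem \cite[Thm. (30.14)]{CR}, two $WH$-lattices that are isomorphic modulo $p^r$ are isomorphic.
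\end{proof}

\begin{lemma}
\label{lem:MV}
Let $\overline H$ act on a smooth projective curve $\mathcal Y$ over $W$ with connected fibers. Let $\Sigma$ be a non-empty finite stable set of closed points such that the stabilizers in $\overline H$ of all other closed points have order prime to $p$. Let $\cL$ be an $H$-equivariant line bundle on $\mathcal Y_R$ on which $z$ acts by $(-1)^w$. Let $\mathcal Y^\circ=\mathcal Y_R-\Sigma$, let $\widehat\cL$ be the sum of the completed stalks of $\cL$ along $\Sigma$, and let $\widehat\cL^\circ$ be the same sum with poles allowed. Then there is an exact sequence
\begin{equation}
\label{eq:MV}
0\to\HH^0(\mathcal Y_R,\cL)\to\cL(\mathcal Y^\circ)\oplus\widehat\cL\to\widehat\cL^\circ\to\HH^1(\mathcal Y_R,\cL)\to0
\end{equation}
in which $\cL(\mathcal Y^\circ)$ and $\widehat\cL^\circ$ are projective. In particular, if $\HH^1(\mathcal Y_R,\cL)=0$, then $\HH^0(\mathcal Y_R,\cL)\sim\widehat\cL$.
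\end{lemma}

\begin{proof}
The scheme $\mathcal Y^\circ$ is affine. So $\HH^0$ and $\HH^1$ are the kernel and cokernel of the principal part map $\cL(\mathcal Y^\circ)\to\widehat\cL^\circ/\widehat\cL$, which gives Equation (\ref{eq:MV}).

A Sylow $p$-subgroup of $\overline H$ acts freely on $\mathcal Y^\circ$, so some function on $\mathcal Y^\circ$ has trace $1$ under it. Dividing by the index, we obtain a function $\theta$ with $\sum_{g\in\overline H}g\theta=1$. Let $M$ be $\cL(\mathcal Y^\circ)$ or $\widehat\cL^\circ$. It is flat, hence free, over the Artinian ring $R$. The map $f\mapsto\sum_{g\in\overline H}g\otimes\theta\,g^{-1}f$ does not depend on the choice of lifts of the elements $g$ to $H$. It is an equivariant section of the multiplication map $\Lambda(H)\otimes_WM\to M$. Hence $M$ is projective.
\end{proof}

For $p\le3$, let $\widehat\omega^w$ be the module of sections of $\omega^w$ on the universal deformation space over $R$ of the supersingular curve $E$. It is a $\Gamma$-module that does not depend on the level.

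\begin{proposition}
\label{prop:local}
Let $p\le3$. Then $\widehat\omega^w\sim R\otimes L_w$ for all $w\in\ZZ$. Moreover, $\widehat\omega^0/R$ is a projective $R\overline\Gamma$-module.
\end{proposition}

\begin{proof}
The discriminant $\Delta$ is a $\Gamma$-invariant generator of $\widehat\omega^{12}$. Since $12/e$ is prime to $p$, Hensel's lemma gives a generator $\phi$ of $\widehat\omega^e$ with $\phi^{12/e}=\Delta$. Each $\gamma\in\Gamma$ multiplies $\phi$ by a root of unity of order prime to $p$. Evaluating at the closed point shows that this root is $\lambda(\gamma)^e$. Hence $\widehat\omega^{w+e}\cong\lambda^e\otimes\widehat\omega^w$. Since also $L_{w+e}=\lambda^e\otimes L_w$, it suffices to treat $w\in\{-1,0,1,2\}$ if $p=2$, and $w\in\{-2,0,2\}$ if $p=3$.

If $p=2$, let $\mathcal Y=X(3)$. If $p=3$, let $\mathcal Y$ be the coarse curve $X(2)$, which is the Legendre line. In both cases $\mathcal Y\cong\PP^1_W$, the group of $\mathcal Y$ over the $j$-line is $\overline\Gamma$, and there is one supersingular point. The completed local ring at this point is the universal deformation ring of $E$; for $p=3$ this uses that $-1$ acts trivially on the deformation ring. There are $e$ cusps, with stabilizers of order $e-1$, and the ordinary points have trivial stabilizers in $\overline\Gamma$. The sheaf $\omega^{p-1}$ is a line bundle of degree one on $\mathcal Y$, and $\omega^2\cong\Omega_{\mathcal Y}(C)$.

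For the listed values of $w$, the degree of $\omega^w$ is at least $-1$. So Lemma \ref{lem:MV} gives $\widehat\omega^w\sim\HH^0(\mathcal Y_R,\omega^w)$. This module is $0$ for $w<0$, it is $R$ for $w=0$, and it is $R\otimes\rho$ for $w=1$. For $w=2$, the residues at the cusps identify it with $R\otimes I_e$.

Finally, Equation (\ref{eq:MV}) for $\cL=\cO_{\mathcal Y}$ shows that $\widehat\omega^0/R\cong\widehat\cL^\circ/\cL(\mathcal Y^\circ)$. This is the quotient of a projective module by an injective submodule, so it is projective.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:good}$]
Ordinary elliptic curves have automorphism group $\{\pm1\}$ if $p\le3$, and all automorphism groups have order prime to $p$ if $p\ge5$. By (F2) and (F3), Lemma \ref{lem:MV} therefore applies to $X$ and $\Sigma$.

If $(w,c)$ is non-special, Lemmas \ref{lem:vanish} and \ref{lem:MV} give $M_{w,c}(N,R)\sim\widehat\cF$. If $p\ge5$, then $\widehat\cF$ is a sum of modules induced from $R$-free modules for groups of order prime to $p$, so it is projective. If $p\le3$, then $\widehat\cF=\Ind_\Gamma^G\widehat\omega^w$ by (F3). Part (i) now follows from Proposition \ref{prop:local} and Lemma \ref{lem:maranda}.

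For part (ii), we use Equation (\ref{eq:MV}) with $\cL=\cO_X$. The locally constant functions form a submodule $R[\Sigma]$ of $\widehat\cL$. The quotient is projective, by Proposition \ref{prop:local} if $p\le3$, and by the preceding paragraph if $p\ge5$. Hence $\widehat\cL/R\sim R[\Sigma]/R$, where $R$ denotes the constant functions. Let $Q$ be the quotient of $\cL(X^\circ)\oplus\widehat\cL$ by $\HH^0(X_R,\cO_X)=R$. It contains the injective module $\cL(X^\circ)$ with quotient $\widehat\cL/R$, so $Q\sim R[\Sigma]/R$. We also have an exact sequence
$$0\to Q\to\widehat\cL^\circ\to\HH^1(X_R,\cO_X)\to0$$
with injective middle term. The module $R[\Sigma]/R$ is the $R$-dual of $R\otimes\Div^0\Sigma$. By Schanuel's lemma, $\HH^1(X_R,\cO_X)$ is thus equivalent under $\sim$ to the $R$-dual of $R\otimes\Syz(\Div^0\Sigma)$. Serre duality and Lemma \ref{lem:maranda} give part (ii).
\end{proof}

\begin{remark}
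\label{rem:mult}
Let $J$ be a simple $k\otimes\Lambda(G)$-module, and let $n(J)$ be the multiplicity of its projective cover as a summand of $M=M_{w,c}(N,k)$. Write $\langle\,,\rangle_H$ for the inner product of Brauer characters, summed over the $p$-regular elements of $H$. For $p=2$, replace $G$ and $\Gamma$ by $\overline G$ and $\overline\Gamma$ in what follows. In any module $M'$, the multiplicity of the projective cover of $J$ is the dimension of the space $\mathrm{PHom}(M',J)$ of homomorphisms that factor through a projective module. Its difference from $\langle M',J\rangle$ depends only on the non-projective part of $M'$. Hence, for $p\le3$ and $(w,c)$ non-special, Frobenius reciprocity gives
\begin{equation}
\label{eq:mult}
n(J)=\langle M,J\rangle_G-\langle k\otimes L_w,J\rangle_\Gamma+\dim_k\mathrm{PHom}_\Gamma(k\otimes L_w,J).
\end{equation}
The last two terms cancel on projective summands of the restriction of $J$, so only its non-projective part matters. For $(w,c)=(2,1)$ and $D=k\otimes\Div^0\Sigma$, we obtain in the same way $n(J)=\langle M\oplus D,J\rangle_G-\dim_k\Hom_G(D,J)$.
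\end{remark}

\section{Modular forms of prime level modulo $2$}
\label{s:two}

In this section, we use the notation of Theorem \ref{thm:two}, and we write $A=\overline\Gamma\cong A_4$. By \cite[\S II.8]{Huppert}, $N_V=A$ if $\ell\equiv\pm3\bmod8$, and $N_V\cong S_4$ otherwise. All involutions of $\overline G$ are conjugate. The centralizer $D$ of an involution $t\in V$ is dihedral of order $\ell-\epsilon$. It has a cyclic subgroup $D_0$ of order $2^an'$ such that $D=D_0V$ and $D_0\cap V=\langle t\rangle$.

The non-principal blocks of $k\overline G$ of positive defect are the Brauer correspondents of the non-principal blocks of $kD$ (see \cite{Burkhardt}). They are indexed by the pairs $\{\theta,\theta^{-1}\}$ of non-trivial characters $D_0\to k^*$. Each has cyclic defect groups of order $2^a$ and one simple module, of dimension $\ell+\epsilon$. Its indecomposable modules are uniserial, of lengths $1,\dots,2^a$.

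\begin{proof}[Proof of Theorem $\ref{thm:two}$]
The group $A$ acts faithfully on the special fiber $\PP^1_k$ of $X(3)$. So every involution acts non-trivially on the two-dimensional module $k\otimes\rho$, which is therefore free over every subgroup of order two. It follows that for $w\not\equiv3\bmod4$, the restriction of $k\otimes L_w$ to $V$ is indecomposable with vertex $V$: it is $k$, $k\otimes\rho$ or $\Syz k$. Since $[N_V:A]\le2$, Green's indecomposability theorem shows that $\Ind_A^{N_V}(k\otimes L_w)$ is indecomposable, again with vertex $V$. By the Green correspondence, $M'=\Ind_A^{\overline G}(k\otimes L_w)$ is the direct sum of $T_w$ and of modules with vertices of order at most two. Since $V$ is not cyclic, $T_w$ lies in the principal block. By Theorem \ref{thm:good}(i), for non-special $(w,c)$ it remains to find the summands of $M'$ with vertex $\langle t\rangle$.

If $w\equiv1\bmod4$, Mackey's formula shows that $M'$ is free over $\langle t\rangle$. So there are no such summands.

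If $w\equiv0\bmod4$, then $M'$ is a $2$-permutation module. By \cite[\S3]{Broue}, its summands with vertex $\langle t\rangle$ are, with multiplicities, the Green correspondents of the projective indecomposable $k[D/\langle t\rangle]$-summands of its Brauer quotient at $\langle t\rangle$. This quotient has a basis given by the cosets of $A$ that are fixed by $t$. Since all involutions of $A$ are conjugate in $A$, the group $D$ permutes these cosets transitively, with stabilizer $D\cap A=V$. As $\lambda$ is trivial on $V$, the Brauer quotient is $k[D/V]$.

The restriction of $k[D/V]$ to $D_0$ is $k[D_0/\langle t\rangle]$. For each character $\theta:D_0\to k^*$, it has one uniserial summand $Y_\theta$ of dimension $2^{a-1}$. The summand $Y_1$ is $D$-stable. It has no projective $k[D/\langle t\rangle]$-summand, because the Sylow $2$-subgroups of $D/\langle t\rangle$ have order $2^a$. For $\theta\ne1$, the module $Y_\theta\oplus Y_{\theta^{-1}}=\Ind_{D_0}^DY_\theta$ is indecomposable and projective over $D/\langle t\rangle$. As a $kD$-module, it lies in the block indexed by $\{\theta,\theta^{-1}\}$ and is isomorphic to its syzygy. Its Green correspondent lies in the corresponding block of $k\overline G$ and is also isomorphic to its syzygy. So it has length $2^{a-1}$. Hence the non-projective part of $M'$ is $T_w\oplus Y$.

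Since $I_4=\Syz W$, the case $w\equiv2\bmod4$ follows by taking syzygies.

Now let $(w,c)=(2,1)$. We have just decomposed $k[\Sigma]=\Ind_A^{\overline G}k$. The degree map spans $\Hom_{\overline G}(k[\Sigma],k)$, so it is non-zero on exactly one indecomposable summand. This summand is the Scott module with vertex $V$, so it is $T_0$. Hence $k\otimes\Div^0\Sigma$ is the sum of $K_V$, $Y$ and a projective module. If $\ell\equiv\pm3\bmod8$, then $V$ is a Sylow subgroup, so $T_0=k$ and $K_V=0$. Otherwise $k$ is not $V$-projective, and $T_0\to k$ is its relative $V$-projective cover. The kernel of this cover is indecomposable and not $V$-projective \cite{Thevenaz}. The claim now follows from Theorem \ref{thm:good}(ii).

Finally, direct sum decompositions of $2$-permutation modules lift to $2$-permutation lattices, and $\Syz$ commutes with reduction. This gives the statement about lattices for even $w$. For odd $w$ it is clear, since there is at most one non-projective summand.
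\end{proof}

The principal block has three simple modules: $k$, and two modules $J_1,J_2$ of dimension $(\ell-1)/2$. The next lemma provides the restrictions needed in Equation (\ref{eq:mult}). Let $Q_1$ and $Q_2$ be the two indecomposable $kA$-modules of dimension two with composition factors $\lambda$ and $\lambda^2$.

\begin{lemma}
\label{lem:weil}
Up to order, the non-projective parts of the restrictions of $J_1$ and $J_2$ to $A$ are
$$(Q_1\oplus Q_2,\,0),\qquad(\lambda,\,\lambda^2),\qquad(Q_1,\,Q_2),\qquad(\Syz k,\,\Syz^{-1}k)$$
for $\ell\equiv1,3,5,7\bmod8$, respectively.
\end{lemma}

\begin{proof}
Let $F=k[\PP^1(\FF_\ell)]$, let $\mathbf 1\in F$ be the sum of all points, and let $\deg:F\to k$ be the degree map. Then $J_1\oplus J_2\cong\ker(\deg)/k\mathbf 1$ (see \cite{Mortimer}). We determine the non-projective part of this module over $A$. Its distribution between $J_1$ and $J_2$ is then forced by $\dim J_i$ modulo $4$.

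Let $\epsilon=-1$. Then $V$ acts freely on $\PP^1(\FF_\ell)$, so $F$ is projective over $A$. Let $f$ be a sum of representatives of the $V$-orbits, averaged over a subgroup of $A$ of order three. It generates a summand $P$ of $F$ that is a projective cover of $k$ with socle $k\mathbf 1$, and $\deg f=(\ell+1)/4$. If this number is odd, we can choose a complement to $P$ inside $\ker(\deg)$. The non-projective part is then $\mathrm{rad}(P)/k\mathbf 1=\lambda\oplus\lambda^2$. If it is even, then $P\subset\ker(\deg)$, and we obtain $\Syz^{-1}k\oplus\Syz k$.

Let $\epsilon=1$. The fixed points of the involutions in $V$ form an $A$-orbit of length six. So $F=F_6\oplus F'$, where $F_6=k[A/\langle t\rangle]$ has no projective summand and $F'$ is projective. Write $\mathbf 1=\mathbf 1_6+\mathbf 1'$. Since $F'$ is injective, there is a homomorphism $\phi:F_6\to F'$ with $\phi(\mathbf 1_6)=\mathbf 1'$. The map $\deg\circ\phi$ lies in $\mathrm{PHom}(F_6,k)=0$. Replace $F_6$ by the graph of $\phi$, and then replace $F'$ by a complement inside $\ker(\deg)$. This shows that the non-projective part is the same as for $\ell=5$. In that case $\overline G\cong\SL(2,\FF_4)$, and $J_1,J_2$ are the natural module and its Frobenius twist. They restrict to $Q_1$ and $Q_2$.
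\end{proof}

\section{Proof of Theorem \ref{thm:all}}
\label{s:all}

For $\xi\in\Sigma$, let $K_\xi$ be the completion at $\xi$ of the function field of $Z$. Put $\cK=\bigoplus_{\xi\in\Sigma}K_\xi\otimes\cN_\xi$, and let $\cK_m\subset\cK$ be the sum of the completed stalks of $\cN(-m\Sigma)$. By Lemma \ref{lem:vanish}, $\HH^1(Z,\cN)=0$. So the principal part map $\HH^0(Z-\Sigma,\cN)\to\cK/\cK_0$ has a $k$-linear section $\beta$.

Consider a totally ramified Galois extension of local fields, of degree $f$ and with different exponent $d$. The trace maps the elements of valuation at least $f-1-d$ onto the valuation ring of the base field. Moreover, $d-f+1$ is the sum over $i\ge1$ of the numbers of non-trivial elements in the lower ramification groups \cite[Props. III.7 and IV.4]{Serre}. We apply this at one point in each $B^*$-orbit of $\Sigma$. By our assumption on $m$, we obtain $\theta\in\bigoplus_\xi K_\xi$ with poles of order at most $m$ and $\sum_{g\in B^*}g\theta=1$. Multiplication by $\theta$ defines a map $\cK/\cK_m\to\cK/\cK_0$. Put
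$$\tau=\sum_{g\in B^*}g\circ\beta\circ\theta\circ g^{-1}:\;\cK/\cK_m\longrightarrow\HH^0(Z-\Sigma,\cN).$$
The kernel of $B\to B^*$ acts on the line bundle $\cN$ by scalars, so each term is independent of the choice of a lift of $g$ to $B$. The map $\tau$ is $B$-equivariant, and $\tau(u)\equiv u\bmod\cK_0$ for all $u$.

We now induce to $G$. By (F4), $\Ind_B^G\HH^0(Z-\Sigma,\cN)=\HH^0(\overline X-\Sigma,\overline\cF)$, and $\Ind_B^G(\cK/\cK_m)$ contains $\HH^0(\overline\cF/\cF_m)$. For $u$ in this submodule, $\tau(u)\equiv u$ modulo the completion of $\cF_0$ along $\Sigma$. Since $\cF_0\subset\overline\cF$, it follows that $\tau(u)\in\HH^0(\overline X,\overline\cF)=M_{w,c}(N,k)$. Hence $u\mapsto(\tau(u),u-\tau(u))$ is a $G$-equivariant section of the sum map
$$M_{w,c}(N,k)\oplus\HH^0(\cF_0/\cF_m)\longrightarrow\HH^0(\overline\cF/\cF_m).$$
The kernel of this map is isomorphic to $\HH^0(\cF_0)=\Ind_B^G\HH^0(Z,\cN)$. This proves Theorem \ref{thm:all}.\qed

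\section{Modular forms whose level is exactly divisible by $p$}
\label{s:bad}

In this section, we assume Notation \ref{not:bad} and prove Theorem \ref{thm:bad}. We write $\mathbf B=U\rtimes T$, where $U=\langle\sigma\rangle$ is the unipotent subgroup and $T$ is the diagonal torus. We put $\pi=\zeta_p-1$. The group $\mathbf G$ acts $W$-linearly on $X$ and $\cF$, and $g\pi\equiv\det(g)\,\pi\bmod\pi^2$.

\subsection{Reduction to $N'\ge3$}
\label{ss:reduce}

Suppose $N'=1$. Let $H=\SL(2,\FF_3)$, which has order prime to $p$, and let $c'=\max\{0,3c-2\}$. Then $M_{w,c}(p,R)=M_{w,c'}(3p,R)^H$. The pair $(w,c')$ is non-special for level $3p$ if and only if $(w,c)$ is non-special for level $p$. Since $p\ge5$, the spaces of level one forms over $k$ have the classical dimensions. Together with Serre duality, this shows that the numbers in Notation \ref{not:bad}(b) are the dimensions of the $H$-invariants in $\HH^\nu(X(3)_k,\omega^v(-c'C))$ and in $\HH^0(\Sigma,\omega^v)$.

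All constructions below commute with $\SL(2,\ZZ/N')$. So the case $N'=1$ follows from the case $N'=3$ by taking $H$-invariants at each step. From now on, we assume $N'\ge3$.

\subsection{The special fiber}
\label{ss:fiber}

We now write $(P,Q)$ for the $p$-part of the level structure. We use two further facts from \cite[\S5.3, Chap. 12, \S13.7]{KM} and \cite[\S5]{Gross}.
\begin{enumerate}
\item[(F5)] Away from the cusps, the $p+1$ components of $\overline X$ are the divisors $aP+bQ=0$, for $(a:b)\in\PP^1(\FF_p)$. Let $\xi\in\Sigma$, and choose a coordinate on the formal group of the universal deformation of the underlying elliptic curve. The coordinates $x$ of $P$ and $y$ of $Q$ generate the maximal ideal $\mm$ of $\widehat\cO_{X,\xi}$.
\item[(F6)] Let $Z$ be the component $P=0$. It is stable under $\mathbf B$, and $U$ acts trivially on it. Let $Z'$ be the curve with $\cO_{Z'}=\cO_Z^p$. The map $Z\to X'$ factors through $Z'$, and $Z'\to X'$ is the Igusa cover. It has degree $p-1$, is totally ramified along $\Sigma$, and is unramified elsewhere. It is obtained by adjoining a $(p-1)^{\mathrm{st}}$ root $h\in\HH^0(Z',\omega)$ of the Hasse invariant. The divisor of $h$ on $Z'$ is $\Sigma$.
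\end{enumerate}

By (F5), the other $p$ components meet $Z$ transversally, so $\cN=\cF|_Z(-p\Sigma)$. The function $y^p$ is a uniformizer of $Z'$ at $\xi$. Hence $T$ acts by $\delta^p=\delta$ on the cotangent space of $Z'$ at $\xi$, and therefore also on $h$. For every $i\in\ZZ$, we obtain a decomposition of sheaves on $X'$
\begin{equation}
\label{eq:igusa}
\cO_{Z'}(-i\Sigma)=\bigoplus_{j=i}^{i+p-2}h^j\,\omega^{-j},
\end{equation}
where $T$ acts by $\delta^j$ on the $j^{\mathrm{th}}$ summand. The $p^{\mathrm{th}}$ power map is an equivariant Frobenius-semilinear isomorphism $\cO_Z\to\cO_{Z'}$. It carries $\omega|_Z$ to $\omega^p|_{Z'}$, and it preserves the reduced divisors $C$ and $\Sigma$. Hence it gives semilinear isomorphisms
\begin{equation}
\label{eq:N}
\HH^\nu(Z,\cN)\cong\bigoplus_{j=p}^{2p-2}\delta^j\otimes\HH^\nu(X',\omega^{pw-j}(-cC)).
\end{equation}
Semilinearity affects neither the characters of $T$, which have values in $\FF_p$, nor the dimensions of spaces of invariants.

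\subsection{Proof of Theorem \ref{thm:bad}(i)}

We have inclusions of $k\SL(2,\FF_p)$-modules
$$\HH^0(\cF_0)=\Ind\HH^0(Z,\cN)\;\subset\;M_{w,c}(N,k)\;\subset\;\Ind\HH^0(Z,\cF|_Z),$$
where we induce from the upper triangular subgroup. This subgroup acts on $\HH^0(Z,\cF|_Z)$ through a quotient of order prime to $p$. By Maschke's theorem, the composite inclusion splits. Hence $\HH^0(\cF_0)$ is a direct summand of $M_{w,c}(N,k)$. By Equation (\ref{eq:N}), it is the sum of the modules $I(j)$ in the theorem. A complement is isomorphic to the image of $M_{w,c}(N,k)$ in $\HH^0(\overline\cF/\cF_0)$.

Let $\xi\in\Sigma$. By (F5), the equations of the components of $\overline X$ at $\xi$ have the $p+1$ pairwise independent linear terms $ax+by$, and $\pi$ is a unit times their product. The completed stalk of $\cF_0$ is obtained from that of $\overline\cF$ by multiplying with the ideal generated by the products of $p$ of these equations. By Lagrange interpolation, the leading terms of these products form a basis of $\mm^p/\mm^{p+1}$. So this ideal is $\mm^p$, and $\widehat\cO_{X,\xi}/\mm^p=k[x,y]/(x,y)^p$.

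Using the logarithm truncated below degree $p$, we choose the coordinate in (F5) such that the formal group law is additive modulo degree $p$. Then $\SL(2,\FF_p)$ acts linearly on $x$ and $y$ modulo $\mm^p$. So $\widehat\cO_{X,\xi}/\mm^p$ is the direct sum of the pairwise non-isomorphic simple modules $\mm^r/\mm^{r+1}$, for $0\le r\le p-1$. Pulling back along $P$ and $Q$ identifies $\mm/\mm^2$ canonically with $\Sym^1\otimes\,\omega|_\xi$. Therefore
$$\HH^0(\overline\cF/\cF_0)\cong\bigoplus_{r=0}^{p-1}\Sym^r\otimes\,\HH^0(\Sigma,\omega^{w+r}).$$

If $(w,c)$ is non-special, then $\HH^1(\cF_0)=0$, and $M_{w,c}(N,k)$ maps onto this module. If $(w,c)=(2,1)$, then $\cN\cong\Omega_Z$. The cokernel is then the kernel of the surjection from $\HH^1(\cF_0)=k[\PP^1(\FF_p)]$ to $\HH^1(\overline\cF)=k$. This kernel is $\Sym^{p-1}$, with trivial action of $\SL(2,\ZZ/N')$. This proves part (i).\qed

\subsection{The Tate cohomology sheaves}
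\label{ss:tate}

We first reduce part (ii) of Theorem \ref{thm:bad} to a computation of Tate cohomology.

\begin{lemma}
\label{lem:lattices}
The non-projective indecomposable $W\mathbf G$-lattices are the $\Pi_{i,j}$ and the $\Syz\Pi_{i,j}$. Their multiplicities in a lattice $M$ equal the multiplicities of $\alpha^i\delta^j$ in the $kT$-modules $\TH^0(U,M)$ and $\TH^1(U,M)$, respectively.
\end{lemma}

\begin{proof}
The indecomposable $WU$-lattices are $W$, $\Syz W$ and $WU$. This is the theorem of Diederichsen and Reiner \cite[\S34]{CR}, which holds over any complete discrete valuation ring with uniformizer $p$. Since $U$ is a Sylow $p$-subgroup, every non-projective indecomposable $W\mathbf G$-lattice is thus a summand of $\Ind_U^{\mathbf G}W=\bigoplus_{i,j}\Ind_{\mathbf B}^{\mathbf G}(\alpha^i\delta^j)$, or the syzygy of such a summand.

By the Bruhat decomposition, the restriction of $\Ind_{\mathbf B}^{\mathbf G}(\alpha^i\delta^j)$ to $\mathbf B$ is the sum of $\alpha^i\delta^j$ and a projective lattice. For $i\ne j$, the induced lattice has an irreducible character. For $i=j$, it is the sum of $\det^i$ and a projective lattice. Hence its non-projective part is $\Pi_{i,j}$, with $\TH^0(U,\Pi_{i,j})=\alpha^i\delta^j$ and $\TH^{\pm1}(U,\Pi_{i,j})=0$. The lemma follows, since $\TH^{\nu+1}(U,\Syz L)\cong\TH^\nu(U,L)$ as $T$-modules.
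\end{proof}

In the rest of this subsection, let $c=0$, so that $\cF=\omega^w$. Let $\cH^\nu$ be the $\nu^{\mathrm{th}}$ Tate cohomology sheaf of $U$ on the direct image of $\cF$ on $X/U$. For $i\in\ZZ$, put
$$\cG_i=\cF(-iZ)^U/\cF(-(i+1)Z)^U.$$

\begin{proposition}
\label{prop:sheaves}
As $T$-equivariant sheaves on $X'$, we have
\begin{equation}
\label{eq:Gi}
\cG_i\cong\bigoplus_{j=0}^{p-2}\alpha^i\delta^j\otimes\omega^{w+i-j}\qquad\text{and}\qquad\cH^0\cong\bigoplus_{i=0}^{p-2}\cG_i.
\end{equation}
Moreover, there is an equivariant exact sequence
\begin{equation}
\label{eq:H1}
0\to\cG_{-1}\to{\det}^{-1}\otimes\cN\to\cH^1\to0.
\end{equation}
\end{proposition}

\begin{proof}
The group $U$ permutes the components other than $Z$ freely. By (F4), it acts freely on $\overline X-Z$, so the sheaves $\cH^\nu$ are supported on $Z$. Let $\xi$ be a closed point of $Z$, and let $S=\widehat\cO_{X,\xi}$. The sheaf $\cF$ has a $U$-invariant generator near $\xi$, because it comes from level $N'$. We claim that $S$ has a regular system of parameters $x,y$, with $x$ a $U$-invariant equation for $Z$, such that
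\begin{equation}
\label{eq:claim}
S^U/xS^U=k[[y^p]],\qquad\Tr(S)=x^{p-1}S^U,\qquad x\,\TH^1(U,S)=0.
\end{equation}

If $\xi$ is a cusp, take $x=\pi$ and $y=q^{1/N}$. By (F2), $S=\oo[[y]]$, and $\sigma$ multiplies $y$ by a primitive $p^{\mathrm{th}}$ root of unity. Equation (\ref{eq:claim}) follows by considering each $\oo\,y^i$ separately.

Suppose $\xi$ is not a cusp. Let $x$ be the coordinate of $P$ in the formal group, for a coordinate defined in level $N'$. It is a $U$-invariant equation for $Z$. Since $Z$ is smooth, we can complete it to a regular system of parameters $x,y$. Level $N'$ structures have no automorphisms, so the fixed scheme of $U$ is given by $Q+P=Q$, that is, by $x=0$. As $S$ is topologically generated over $W$ by $x$ and $y$, this means that $\sigma y-y=ux$ for a unit $u$.

Let $y'=\prod_{i=0}^{p-1}\sigma^iy$, so that $y'\equiv y^p\bmod x$, and let $S_0\subset S^U$ be the image of $W[[x,y']]$. Since $S/(x,y')=k[y]/(y^p)$, the elements $1,y,\dots,y^{p-1}$ generate $S$ over $S_0$. They are linearly independent over $S^U$, because $y$ has $p$ distinct conjugates. Hence $S_0=S^U$, and they form a basis. This gives the first statement in Equation (\ref{eq:claim}).

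Let $f$ be the minimal polynomial of $y$ over $S^U$. By Euler's formula \cite[\S III.6]{Serre}, $\Tr(f'(y)^{-1}S)=S^U$. Since $f'(y)=\prod_{i=1}^{p-1}(y-\sigma^iy)$ is a unit times $x^{p-1}$, the second statement follows.

For $1\le i\le p-1$, the element $x^{-1}(\sigma-1)y^i$ lies in $\ker(\Tr)$ and is congruent to $iuy^{i-1}$ modulo $x$. These $p-1$ elements are linearly independent in $k[y]/(y^p)$. So they span a free direct summand of the $S^U$-module $S$, of rank $p-1$. This summand must be all of $\ker(\Tr)$. Thus $(\sigma-1)S=x\ker(\Tr)$, which is the third statement.

We now globalize. By Equation (\ref{eq:claim}), $\cG_i$ is a line bundle on $Z'$, locally generated by $x^i$ times a generator of $\omega^w$. The invariant function $\pi/x$ is a local equation for the union of the other components. So it has divisor $p\Sigma$ on $Z$, and divisor $\Sigma$ on $Z'$. Hence
$$\cG_i=\pi^i\,\omega^w\otimes\cO_{Z'}(i\Sigma)=\bigoplus_{j=0}^{p-2}\pi^ih^{j-i}\,\omega^{w+i-j}$$
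by Equation (\ref{eq:igusa}). The torus acts on $\pi^ih^{j-i}$ by $\det^i\delta^{j-i}=\alpha^i\delta^j$, which proves the formula for $\cG_i$.

By Equation (\ref{eq:claim}), $\cH^0=\cF^U/\cF(-(p-1)Z)^U$. This sheaf is filtered by $\cG_0,\dots,\cG_{p-2}$. The filtration splits, because $T$ has order prime to $p$ and the $\cG_i$ have no characters in common.

Finally, consider the sequence $0\to\cF\to\cF(Z)\to\pi^{-1}\cN\to0$, in which $U$ acts trivially on the last term. The first map is locally multiplication by $x$. By Equation (\ref{eq:claim}), it induces zero on the first cohomology of $U$. The long exact cohomology sequence therefore gives Equation (\ref{eq:H1}).
\end{proof}

\subsection{Proof of Theorem \ref{thm:bad}(ii)}

Let $M=M_{w,0}(N,\oo)$ and $\cF=\omega^w$. Let $X_1$ and $X_2$ be the preimages of the two standard affine charts of the $j$-line. Since $\HH^1(X,\cF)=0$, the sequence
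$$0\to M\to\cF(X_1)\oplus\cF(X_2)\to\cF(X_1\cap X_2)\to0$$
is exact. Tate cohomology commutes with localization, so we obtain exact sequences of $T$-modules
$$0\to\HH^1(\cH^{\nu-1})\to\TH^\nu(U,M)\to\HH^0(\cH^\nu)\to0.$$
By Equation (\ref{eq:H1}) and Lemma \ref{lem:vanish}, $\HH^1(\cH^1)=0$. Since $U$ is cyclic, also $\HH^1(\cH^{-1})=0$. Hence $\TH^0(U,M)=\HH^0(\cH^0)$, and $\TH^1(U,M)$ is an extension of $\HH^0(\cH^1)$ by $\HH^1(\cH^0)$.

By Equation (\ref{eq:Gi}), the multiplicity of $\alpha^i\delta^j$ in $\HH^\nu(\cH^0)$ is $h^\nu(w+i-j,0)$. We compute $\HH^0(\cH^1)$ by taking Euler characteristics in Equation (\ref{eq:H1}), using Equations (\ref{eq:N}) and (\ref{eq:Gi}). Since $\det^{-1}\delta^{p+j}=\alpha^{p-2}\delta^j$, only the characters $\alpha^{p-2}\delta^j$ occur, with multiplicities $\chi(pw-p-j)-\chi(w-1-j)$. By Lemma \ref{lem:lattices}, this proves the case $c=0$.

Now let $M'=M_{w,1}(N,\oo)$. The lattice $\HH^0(C,\omega^w)$ is the sum of a part $E_Z$ that comes from the cusps meeting $Z$, on which $U$ acts trivially, and of a free $WU$-module. Put $E_0=\HH^1(X,\omega^w(-C))$. Then $M/M'$ is the kernel of the surjection $\HH^0(C,\omega^w)\to E_0$.

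If $w\ge3$, then $E_0=0$. If $w=2$, then $E_0\cong\oo$ with trivial $G$-action. Since $G$ is transitive on the cusps, each cusp then maps onto $E_0$. Moreover, $\mathbf G$ acts semilinearly on $E_0$ through the determinant. So $E_0/p=E_0/\pi^{p-1}$ contains each character $\det^i$ exactly once. In both cases, $\alpha^i\delta^j$ has multiplicity $\epsilon_{i,j}$ in $E_0/p$, and
$$\TH^{\pm1}(U,M/M')=0,\qquad\TH^0(U,M/M')=\ker(E_Z/p\twoheadrightarrow E_0/p).$$
This gives an exact sequence
$$0\to\TH^0(U,M')\to\TH^0(U,M)\to\TH^0(U,M/M')\to\TH^1(U,M')\to\TH^1(U,M)\to0.$$

By the computation at the cusps in the proof of Proposition \ref{prop:sheaves}, $E_Z/p$ is the restriction of $\cH^0$ to the cuspidal divisor of $X'$. Put $v=w+i-j$. On the $\alpha^i\delta^j$-components, the map $\TH^0(U,M)\to E_Z/p$ is the restriction map $\HH^0(X',\omega^v)\to\HH^0(C,\omega^v)$. Its kernel has dimension $h^0(v,1)$, and its cokernel has dimension $h^1(v,1)-h^1(v,0)$. So the multiplicity of $\alpha^i\delta^j$ in $\TH^0(U,M')$ is $h^0(v,1)$. Its multiplicity in $\TH^1(U,M')$ exceeds that in $\TH^1(U,M)$ by $h^1(v,1)-h^1(v,0)-\epsilon_{i,j}$. By Lemma \ref{lem:lattices}, this proves the case $c=1$.\qed

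\subsection{Two examples}

For the Klein quartic $X(7)$ and $p=7$, Theorem \ref{thm:bad} gives
$$M_{2,1}(7,k)\cong\Sym^2\qquad\text{and}\qquad M_{2,1}(7,\oo)\cong\Syz\Pi_{0,4}\oplus\Syz\Pi_{1,5}\oplus\Syz\Pi_{5,3}.$$
There is no projective summand, since the $W$-rank is $18$.

The curve $X(11)$ has genus $26$. In characteristic $11$, the two supersingular curves have $4$ and $6$ automorphisms, and Theorem \ref{thm:bad} gives
$$M_{2,1}(11,k)\cong\Sym^2\oplus\Sym^4\oplus\Sym^6\oplus\Sym^{10}.$$
In characteristic $2$, Theorem \ref{thm:two} shows that $M_{2,1}(11,k)$ is the direct sum of a simple module of dimension $10$ and a projective $k\,\mathrm{PSL}(2,\FF_{11})$-module of dimension $16$.

\begin{thebibliography}{99}

\bibitem{BB}
F.~M. Bleher and M.~Bustos Gonzalez.
Holomorphic differentials of alternating four covers.
Preprint, arXiv:2510.15743, 2025.

\bibitem{BC}
F.~M. Bleher and N.~Camacho.
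Holomorphic differentials of Klein four covers.
{\em J. Pure Appl. Algebra}, 227(10), 2023.

\bibitem{BCK}
F.~M. Bleher, T.~Chinburg, and A.~Kontogeorgis.
Galois structure of the holomorphic differentials of curves.
{\em J. Number Theory}, 216:1--68, 2020.

\bibitem{BW}
F.~M. Bleher and A.~Wood.
The Galois module structure of holomorphic poly-differentials and Riemann-Roch spaces.
{\em J. Algebra}, 631:756--803, 2023.

\bibitem{Broue}
M.~Brou\'e.
On Scott modules and $p$-permutation modules: an approach through the Brauer morphism.
{\em Proc. Amer. Math. Soc.}, 93:401--408, 1985.

\bibitem{Burkhardt}
R.~Burkhardt.
Die Zerlegungsmatrizen der Gruppen $\mathrm{PSL}(2,p^f)$.
{\em J. Algebra}, 40:75--96, 1976.

\bibitem{CW}
C.~Chevalley and A.~Weil.
\"Uber das Verhalten der Integrale 1. Gattung bei Automorphismen des Funktionenk\"orpers.
{\em Abh. Math. Sem. Univ. Hamburg}, 10:358--361, 1934.

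\bibitem{CR}
C.~W. Curtis and I.~Reiner.
{\em Methods of representation theory. Vol. I}.
Wiley, New York, 1981.

\bibitem{DR}
P.~Deligne and M.~Rapoport.
Les sch\'emas de modules de courbes elliptiques.
In {\em Modular functions of one variable, II}, Lecture Notes in Math. 349, pages 143--316. Springer, Berlin, 1973.

\bibitem{Garnek}
J.~Garnek.
$p$-group Galois covers of curves in characteristic $p$.
{\em Trans. Amer. Math. Soc.}, 376:5857--5897, 2023.

\bibitem{Gross}
B.~H. Gross.
A tameness criterion for Galois representations associated to modular forms (mod $p$).
{\em Duke Math. J.}, 61:445--517, 1990.

\bibitem{Hecke}
E.~Hecke.
\"Uber ein Fundamentalproblem aus der Theorie der elliptischen Modulfunktionen.
{\em Abh. Math. Sem. Univ. Hamburg}, 6:235--257, 1928.

\bibitem{Huppert}
B.~Huppert.
{\em Endliche Gruppen. I}.
Springer, Berlin, 1967.

\bibitem{Kani}
E.~Kani.
The Galois-module structure of the space of holomorphic differentials of a curve.
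{\em J. Reine Angew. Math.}, 367:187--206, 1986.

\bibitem{KM}
N.~M. Katz and B.~Mazur.
{\em Arithmetic moduli of elliptic curves}.
Princeton University Press, Princeton, 1985.

\bibitem{Kling}
A.~Kling.
Comparison of integral structures on the space of modular forms of full level $N$.
Preprint, arXiv:2310.18869, 2023.

\bibitem{Kock}
B.~K\"ock.
Galois structure of Zariski cohomology for weakly ramified covers of curves.
{\em Amer. J. Math.}, 126:1085--1107, 2004.

\bibitem{KoM}
B.~K\"ock and D.-J. Marchment.
The Galois structure of the spaces of polydifferentials on the Drinfeld curve.
Preprint, arXiv:2601.09956, 2026.

\bibitem{LPW}
J.~Lang, R.~Pollack, and P.~Wake.
Counting level-raising congruences using modular representation theory.
Preprint, arXiv:2609.05144, 2026.

\bibitem{Mortimer}
B.~Mortimer.
The modular permutation representations of the known doubly transitive groups.
{\em Proc. London Math. Soc. (3)}, 41:1--20, 1980.

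\bibitem{Nakajima}
S.~Nakajima.
Galois module structure of cohomology groups for tamely ramified coverings of algebraic varieties.
{\em J. Number Theory}, 22:115--123, 1986.

\bibitem{Serre}
J.-P. Serre.
{\em Corps locaux}.
Hermann, Paris, 1968.

\bibitem{Stojanoska}
V.~Stojanoska.
Duality for topological modular forms.
{\em Doc. Math.}, 17:271--311, 2012.

\bibitem{Thevenaz}
J.~Th\'evenaz.
Relative projective covers and almost split sequences.
{\em Comm. Algebra}, 13:1535--1554, 1985.

\end{thebibliography}

\end{document}
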